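# The right tail of affine-type recursions: a sharp logarithmic criterion and distribution-free bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\overset d=\Psi(X)$, where $\Psi(x)\ge Ax+B$. Buraczewski and Damek proved that, under the Kesten–Goldie assumptions, $P[X>t]\ge ct^{-\alpha}$ whenever $X$ is unbounded above. We replace their hypothesis $E|B|^\alpha<\infty$ by $E[A^\alpha\log^+B^-]<\infty$ and show that this condition is necessary as well as sufficient. When it fails, we find the exact tail asymptotics, assuming slightly higher moments of $A$ and $B^+$ and nothing about $B^-$. We also obtain matching upper and lower bounds without a Cramér condition or any tail regularity, in particular for independent $A$ and $B$.

## 1. Setting and known results

Let $\Psi$ be a jointly measurable random map of $\mathbb R$, and let $A\ge0$ and $B$ be real random variables on the same space. Let $X$ be a real random variable, independent of all of these, with
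$$X\overset d=\Psi(X).$$
We assume no continuity, contraction or uniqueness. Let $(\Psi_n,A_n,B_n)$ be i.i.d. copies of $(\Psi,A,B)$, and put
$$\bar F(t)=P[X>t],\qquad \Pi_0=1,\quad \Pi_n=A_1\cdots A_n,\qquad M=\sup_{n\ge0}\Pi_n .$$
We call $X$ *unbounded above* if $\bar F(t)>0$ for all $t$. The *nonarithmetic case* is that in which the law of $\log A$ given $A>0$ is not carried by any $d\mathbb Z$. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$ for large arguments. Constants $c,C\in(0,\infty)$ may change from line to line.

The basic hypotheses are:

**(Low)** For some $x_0$, $\ \Psi(x)\ge Ax+B$ for all $x\ge x_0$.

**(Cr)** For some $\alpha>0$, $\ EA^\alpha=1$, $\ EA^\alpha\log^+A<\infty$ and $P[A=1]<1$.

Under (Cr), $P[A>1]>0$ and $\mu:=EA^\alpha\log A\in(0,\infty)$.

**The Cramér case.** Assume (Cr), nonarithmeticity and $E|B|^\alpha<\infty$. For $\Psi(x)=Ax+B$, Kesten [13] and Goldie [10] proved that $t^\alpha\bar F(t)\to C_+\ge0$. Guivarc'h and Le Page [12] proved that $C_+>0$ exactly when $X$ is unbounded above.

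The main result of Buraczewski and Damek [4] extends the lower bound to Lipschitz maps $\Psi(x)\ge Ax+B$ with $E\log\operatorname{Lip}(\Psi)<0$ and $E\log^+|\Psi(0)|<\infty$: if $X$ is unbounded above, then $\liminf t^\alpha\bar F(t)>0$.

Alsmeyer [1] gave related comparison bounds. Alsmeyer, Brofferio and Buraczewski [2] later treated continuous, asymptotically linear maps without contraction, allowing slopes of both signs. They still require an $\alpha$-th moment of the additive error. Damek and Kołodziejek [6] treat regularly varying $B^+$ with $E(B^+)^\alpha=\infty$, and require all moments of $B^-$ of order less than $\alpha$.

**Other cases.** A second lemma in [4] gives $\bar F(t)\ge cP[M>t]$ under two conditions. The left tail of the minorizing perpetuity must be $O(P[M>t])$, and for each $\delta>0$ there must be a $C$ with $P[M>Ct]\le\delta P[M>t]$ for large $t$. As noted in [4], this excludes subexponential $\log M$. Tail asymptotics under regular variation or subexponentiality assumptions are given in [5, 6, 8, 11, 14, 16].

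**Related methods.** Exponential tails of asymptotically homogeneous Markov chains were studied by Borovkov and Korshunov [3, 15] and by Denisov, Korshunov and Wachtel [7]. We borrow two ideas from that work: a summability condition on the exponential drift, and a level-dependent Cramér exponent. Proposition 4 below is a version of their results suited to our problem, and we prove it directly.

## 2. New results

For two-sided statements in the Cramér case we use the following hypothesis.

**(App)** There is a random variable $R\ge0$, with $(\Psi,A,B,R)$ independent of $X$, such that
$$|\Psi(x)^+-(Ax-B^-)^+|\le R\qquad\text{for all }x .$$

It covers:

- affine maps $Ax+B$, with $R=B^+$;
- Letac's maps $\max(Ax+B,B')$, with $R=\max(B,B',0)$;
- maps with $|\Psi(x)-Ax|\le R$, taking $B=0$.

All our inequalities on $\Psi$ need only hold almost surely at $x=X$, since $\Psi$ can be redefined where they fail.

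### Theorem 1 (sharp criterion)

*Assume (Cr), and consider the condition*
$$E[A^\alpha\log^+B^-]<\infty. \tag{$\star$}$$

*(a) If (Low) and $(\star)$ hold and $X$ is unbounded above, then $\liminf_{t\to\infty} t^\alpha\bar F(t)>0$.*

*(b) Suppose (App) holds with $ER^\alpha<\infty$. If $(\star)$ holds and $X$ is unbounded above, then $\bar F(t)\asymp t^{-\alpha}$, and in the nonarithmetic case $t^\alpha\bar F(t)\to C_+\in(0,\infty)$. If $(\star)$ fails or $X$ is bounded above, then $t^\alpha\bar F(t)\to0$.*

Part (a) contains the main result of [4]. Indeed, the inequality $xy\le x\log^+x+e^y$ for $x,y\ge0$ shows that $(\star)$ follows from $E(B^-)^\varepsilon<\infty$ for any $\varepsilon>0$. For independent $A$ and $B$, $(\star)$ is just $E\log^+B^-<\infty$.

Part (b) shows that $(\star)$ cannot be weakened. Take any pair $(A,B)$ with $B\le0$ that satisfies (Cr) and violates $(\star)$. For large $K$, the map $\max(Ax+B,K)$ satisfies the assumptions of [4] on $\Psi$, and its stationary law is unbounded above. Yet its tail is $o(t^{-\alpha})$.

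**Corollary.** *Assume (Cr), nonarithmeticity, $E\log^+|B|<\infty$ and $E(B^+)^\alpha<\infty$. For $X=\sum_{n\ge1}\Pi_{n-1}B_n$, the limit $C_+=\lim t^\alpha\bar F(t)$ exists and is finite. It is positive if and only if $(\star)$ holds and $P[Ax+B>x]>0$ for every $x\in\mathbb R$.*

Indeed, if $x=\operatorname{ess\,sup}X<\infty$, then $Ax+B\le x$ a.s. Conversely, iterating this inequality gives $X\le x$. Now apply Theorem 1(b).

### Theorem 2 (exact tail for arbitrary $B^-$)

*Assume (Cr) and $EA^\beta<\infty$ for some $\beta>\alpha$. There is $s_0>0$ such that, for $s\ge s_0$, the equation*
$$E\big[A^{\theta(s)};\,B\ge-s\big]=1$$
*has a unique solution $\theta(s)\in[\alpha,\beta)$, and $\theta(s)\downarrow\alpha$. Put $\theta(s)=\theta(s_0)$ for $0<s<s_0$, and*
$$V(t)=\exp\int_1^t\theta(s)\frac{ds}s\quad(t>0),\qquad V(t)=0\quad(t\le0). \tag{1}$$
*Let $X$ be unbounded above.*

*(a) Under (Low), $\liminf_{t\to\infty} V(t)\bar F(t)>0$.*

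*(b) Suppose (App) holds with $EV(R)<\infty$, as it does if $ER^{\alpha+\varepsilon}<\infty$ for some $\varepsilon>0$. Then $\bar F\asymp1/V$, and in the nonarithmetic case $V(t)\bar F(t)$ converges to a limit in $(0,\infty)$.*

*Moreover, with $q(s)=E[A^\alpha;B<-s]$,*
$$\theta(s)=\alpha+q(s)/\mu+O\big(q(s)^{3/2}\big). \tag{2}$$

Thus in the nonarithmetic case of (b), the tail is regularly varying with index $-\alpha$ whatever the law of $B^-$.

**Example.** Let $P[A>a]=(2a)^{-2}$ for $a\ge1/2$, let $B=3-e^A$, and let $\Psi(x)=Ax+B$. Then $\alpha=1$, $\mu=1-\log2$, $B\le3$ and $E\log^+|B|<\infty$. Values of $A$ near $1$ show that $P[Ax+B>x]>0$ for every $x$, so $X$ is unbounded above. Since $q(s)=1/(2\log(s+3))$, Theorem 2 gives
$$P[X>t]\sim C\,t^{-1}(\log t)^{-1/(2-2\log2)} .$$
In particular $EX^+<\infty$, although $EA=1$.

### Theorem 3 (no Cramér condition and no regularity)

*Suppose $\Pi_n\to0$ a.s. and $P[A>1]>0$. Suppose there is a random variable $\eta\ge0$ with $E\log^+\eta<\infty$ such that*
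$$P[B^->(1+A)s\mid A]\le P[\eta>s]\quad\text{a.s., for all }s\ge0. \tag{Dom}$$
*Assume (Low), let $X$ be unbounded above, and put $Z=\sup_{n\ge1}\Pi_{n-1}(1\vee B_n)$.*

*(a) There is $c>0$ such that $\bar F(t)\ge cP[Z>t]\ge cP[M>t]$ for all $t>0$.*

*(b) If also $\Psi(x)\le Ax^++C(1\vee B)$ for all $x$, then $\bar F(t)\asymp P[Z>t]$. If in addition $-\infty<E\log A<0$, then*
$$\bar F(t)\asymp P[M>t]+\int_1^\infty P[M>t/s]\,P[B>s]\,\frac{ds}s. \tag{3}$$

Condition (Dom) holds if $B$ is bounded below. It also holds if $B=AB'+B''$, where $(B',B'')$ is independent of $A$ and the negative parts of $B',B''$ have logarithmic moments.

In particular, (3) gives the order of the right tail of every perpetuity that is unbounded above and has independent coefficients with $P[A>1]>0$, $-\infty<E\log A<0$ and $E\log^+|B|<\infty$.

Under (Dom), part (a) removes both tail hypotheses from the second lemma of [4] and covers the subexponential case excluded there. It does not contain that lemma for every dependent pair. Some restriction on dependence is unavoidable: in the example above, $P[M>t]\asymp t^{-1}$ by the Cramér–Lundberg estimate, while $\bar F(t)=o(t^{-1})$.

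To my knowledge, all three theorems are new even for affine maps. The proofs use only classical facts on random walks and renewal measures [9], including the Choquet–Deny theorem: if $G$ is a nonarithmetic probability law on $\mathbb R$, every bounded continuous solution of $g=G*g$ is constant.

## 3. Recursions that nearly preserve the mean

For a function $f$ on $[1,\infty)$, put
$$\|f\|=\sum_{j\ge0}\ \sup_{e^j\le y\le e^{j+1}}|f(y)| .$$

**Proposition 4.** *Let $\Phi$ be a jointly measurable random map of $[0,\infty)$. Let $Y\overset d=\Phi(Y)$, with $Y$ independent of $\Phi$ and of the variables $T,H,H'$ below. Put $m(y)=E\Phi(y)$ and $d(y)=m(y)/y-1$. Assume:*

1. *$\Phi(y)/y\to T$ a.s. as $y\to\infty$, where $ET=1$ and $P[T=1]<1$;*
2. *$\Phi(y)\le Hy+H'$ for all $y\ge0$, where $H,H'\ge0$ and $E[H\log^+H+H']<\infty$;*
3. *$\|d^+\|<\infty$.*

*Then $P[Y>t]=O(1/t)$, $\ E|m(Y)-Y|<\infty$, and $J:=E[m(Y)-Y]\ge0$. Moreover:*

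*(a) If $J=0$, then $tP[Y>t]\to0$. If $J>0$, then $P[Y>t]\asymp1/t$.*

*(b) If $\|d\|<\infty$ and $Y$ is unbounded, then $J>0$.*

*(c) If $\log T$ given $T>0$ is nonarithmetic, then $tP[Y>t]\to J/E[T\log T]$.*

**Proof.** *Step 1: a Jensen gap.* Define
$$\Delta_t(y)=m(y)\wedge t-E[\Phi(y)\wedge t].$$
Jensen's inequality gives the first of the bounds
$$0\le\Delta_t(y)\le t\wedge E(\Phi(y)-t)^+ , \tag{4}$$
and the second is immediate. By stationarity,
$$J(t):=E\Delta_t(Y)=E[m(Y)\wedge t-Y\wedge t]. \tag{5}$$

Dominated convergence gives $E|\Phi(y)/y-T|\to0$. Hence, uniformly for $z$ in compact subsets of $(0,\infty)$,
$$\Delta_t(tz)/t\longrightarrow\Delta(z):=z\wedge1-E[(zT)\wedge1]. \tag{6}$$
The function $\Delta$ is continuous and $\Delta(1)=E(1-T)^+>0$. So there are $c,\delta>0$ such that $\Delta_t\ge ct$ on $[t,e^\delta t]$ for all large $t$. Covering $[e^j,e^{j+1})$ by $\lceil1/\delta\rceil$ such intervals, we find $j_0$ such that
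$$u_j:=E[Y;\,e^j\le Y<e^{j+1}]\le C\sup_{e^j\le t\le e^{j+1}}J(t),\qquad j\ge j_0. \tag{7}$$

*Step 2: the upper bound.* We have $m(y)\wedge t-y\wedge t\le(m(y)-y)^+\mathbf 1_{\{y<t\}}$, and $m$ is bounded on $[0,1]$. Thus (5) and (7) give
$$u_j\le C+C\sum_{i=0}^ju_i\sup_{[e^i,e^{i+1}]}d^+,\qquad j\ge j_0 .$$
By assumption 3, for a sufficiently large fixed $N$ and all $n>N$,
$$\max_{N<j\le n}u_j\le C_N+\tfrac12\max_{N<j\le n}u_j .$$
Hence $\sup_ju_j<\infty$. It follows that $P[Y>t]\le C/t$ for all $t>0$, and that $E(m(Y)-Y)^+<\infty$.

The integrand on the right of (5) has the sign of $m(Y)-Y$ or vanishes, and its modulus increases to $|m(Y)-Y|$ as $t\to\infty$. Apply monotone convergence to its positive and negative parts. Since $J(t)\ge0$, we get $E|m(Y)-Y|<\infty$ and $J(t)\to J\ge0$.

If $J=0$, then (7) gives $u_j\to0$, and so $tP[Y>t]\to0$.

*Step 3: proof of (b).* Suppose $\|d\|<\infty$ and $J=0$. Subtracting $J$ from (5) gives
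$$J(t)=E[(Y-t)^+-(m(Y)-t)^+]\le E[\,|m(Y)-Y|;\,Y>t].$$
By (7),
$$u_j\le C\sum_{i\ge j}u_i\sup_{[e^i,e^{i+1}]}|d|,\qquad j\ge j_0 .$$
For large $N$ this yields $\sup_{j\ge N}u_j\le\frac12\sup_{j\ge N}u_j$. The supremum is finite, so it is zero and $Y$ is bounded.

*Step 4: localization.* We claim that for every $b>0$,
$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}E[\Phi(Y);\,\Phi(Y)>bt,\ Y\le\varepsilon t]=0. \tag{8}$$
By assumption 2,
$$\Phi(Y)\mathbf 1_{\{\Phi(Y)>bt\}}\le2HY\mathbf 1_{\{HY>bt/2\}}+2H'\mathbf 1_{\{H'>bt/2\}} .$$
The mean of the last term tends to $0$ as $t\to\infty$. Step 2 gives $E[Y;u<Y\le v]\le C(1+\log(v/u))$ for $0<u<v$. Conditioning on $H$, the contribution of the first term to (8) is therefore at most
$$C\,E\big[H(1+\log(2\varepsilon H/b));\,H>b/(2\varepsilon)\big].$$
This tends to $0$ with $\varepsilon$, which proves (8).

Combining (4), (8) and $tP[Y>t/\varepsilon]\le C\varepsilon$, we get
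$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}E[\Delta_t(Y);\,Y\notin(\varepsilon t,t/\varepsilon]]=0. \tag{9}$$
If $J>0$, then (4) and (9) give $tP[Y>\varepsilon t]\ge J/2$ for some $\varepsilon>0$ and all large $t$. This completes (a).

*Step 5: proof of (c).* The measures $\lambda_t=tP[Y/t\in\cdot\,]$ on $(0,\infty)$ satisfy $\lambda_t(z,\infty)\le C/z$. So they are vaguely relatively compact, and no mass escapes to $+\infty$. Let $\lambda$ be a vague limit along some sequence $t\to\infty$.

For a Lipschitz function $f\ge0$ with compact support in $(0,\infty)$, stationarity gives
$$\int f\,d\lambda_t=\int Ef(\Phi(tz)/t)\,\lambda_t(dz).$$
The integrand on the right converges locally uniformly to $Ef(zT)$. As $t\to\infty$ and then $\varepsilon\to0$, the region $z\le\varepsilon$ is negligible by (8), and the region $z>1/\varepsilon$ contributes $O(\varepsilon)$. Hence
$$\int f\,d\lambda=\int Ef(zT)\,\lambda(dz).$$
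Consequently the bounded, right-continuous function $g(u)=e^u\lambda(e^u,\infty)$ satisfies
$$g(u)=E[T\,g(u-\log T);\,T>0].$$
Applying the Choquet–Deny theorem to mollifications of $g$ shows that $g$ equals a constant $\kappa$. Thus $\lambda(dz)=\kappa z^{-2}dz$.

By (6) and (9), we may pass to the limit in $J(t)=\int t^{-1}\Delta_t(tz)\,\lambda_t(dz)$. This gives
$$J=\kappa\int_0^\infty\Delta(z)\frac{dz}{z^2}=\kappa\,E\int_0^\infty\big[T(z\wedge1)-(zT)\wedge1\big]\frac{dz}{z^2}=\kappa\,E[T\log T].$$
Fubini's theorem applies because, for fixed $T$, the inner integrand has constant sign, and $T\le H$. By strict convexity, $E[T\log T]>0$. So $\kappa$ does not depend on the sequence, and $tP[Y>t]=\lambda_t(1,\infty)\to\kappa$. ∎

## 4. Proofs of Theorems 1 and 2

From now on, $D=B^-$ and $D_n=B_n^-$.

### 4.1. The exponent $\theta$

In the setting of Theorem 2, fix $\gamma\in(\alpha,\beta)$ and let $\varphi_s(p)=E[A^p;D\le s]$. This is convex in $p$ and nondecreasing in $s$. As $s\to\infty$,
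$$\varphi_s(\alpha)=1-q(s)\uparrow1,\qquad\varphi_s'(\alpha)=\mu+O(q(s)^{1/2}),\qquad\varphi_s(\gamma)\to EA^\gamma>1 .$$
The middle estimate follows from the Cauchy–Schwarz inequality.

For large $s$ we therefore have $\varphi_s'\ge\mu/2$ on $[\alpha,\beta)$. So $\varphi_s=1$ has a unique root $\theta(s)$ there. The root lies in $[\alpha,\gamma)$, is nonincreasing in $s$, and satisfies $\theta(s)-\alpha\le2q(s)/\mu$. Since $\varphi_s''$ is bounded on $[\alpha,\gamma]$ uniformly in $s$, Taylor's formula gives (2).

### 4.2. A drift estimate

We treat both theorems together. For Theorem 1 take $\gamma=\alpha$ and $\theta\equiv\alpha$ in (1), so that $V(x)=(x^+)^\alpha$. In both cases $\theta$ is nonincreasing with values in $[\alpha,\gamma]$.

Put $w(a)=a^\alpha\vee a^\gamma$ and $\rho=\alpha\wedge1$. Then $E[w(A)(1+|\log A|);A>0]<\infty$, and
$$V(ax)\le w(a)V(x)\qquad(a,x\ge0), \tag{10}$$
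$$V(u)-V(v)\le CV(z)\Big(\frac{u-v}z\Big)^\rho\qquad(0\le v\le u\le z,\ z>0). \tag{11}$$
To get (11), note that $V(u)-V(v)\le V(u)(1-(v/u)^\gamma)\le CV(u)(1-v/u)^\rho$, and that $V(u)/u^\rho$ is nondecreasing.

**Lemma 5.** *Suppose (App) holds with $EV(R)<\infty$. Then, for any $D$,*
$$\frac{EV(\Psi(x))}{V(x)}=\frac{E[V(Ax);D\le x]}{V(x)}+r(x),\qquad\text{where }\|r\|<\infty .$$

**Proof.** For $b\ge0$ let $k_b(x)=(b/x)^\rho\mathbf 1_{\{x\ge b\}}$. Summing a geometric series shows that $\sup_b\|k_b\|<\infty$.

On $\{A=0\}$ we have $V(\Psi(x))\le V(R)$ and $V(Ax)=0$. On $\{A>0\}$ we have
$$|V(\Psi(x))-V(Ax-D)|\le V(2R)+Cw(A)V(x)\,k_{R/A}(x),$$
$$|V(Ax-D)-V(Ax)\mathbf 1_{\{D\le Ax\}}|\le Cw(A)V(x)\,k_{D/A}(x),$$
$$V(Ax)\,|\mathbf 1_{\{D\le Ax\}}-\mathbf 1_{\{D\le x\}}|\le w(A)V(x)\,\mathbf 1_{\{x\text{ lies between }D\text{ and }D/A\}} .$$
In the first line, both arguments are at most $2R$ if $R>Ax$; otherwise use (11) with $z=2Ax$, followed by (10). In the second line use (11) with $z=Ax$. The indicator in the third line has norm at most $|\log A|+2$.

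Add the three bounds, divide by $V(x)$, and take expectations. This gives
$$\|r\|\le EV(2R)\,\|1/V\|+C\,E[w(A)(1+|\log A|);A>0]<\infty.\qquad∎$$

Under the hypotheses of the lemma, put
$$Y=V(X),\qquad \Phi(y)=V(\Psi(V^{-1}(y)))\quad(y>0).$$
Set $\Phi(0)=V(\Psi(X'))$, where $X'$ is an independent variable with the law of $X$ given $X\le0$. If $P[X\le0]=0$, take $X'=0$. Then $Y\overset d=\Phi(Y)$.

Since $\Psi(x)^+/x\to A$ and $\theta(s)\to\alpha$, assumption 1 of Proposition 4 holds with $T=A^\alpha$. Since $\Psi(x)^+\le Ax^++R$, assumption 2 holds with $H=2^\gamma w(A)$ and $H'=2^\gamma V(R)$. Finally,
$$d(V(x))=EV(\Psi(x))/V(x)-1 .$$
The map $u\mapsto\log V(e^u)$ is bi-Lipschitz and fixes $0$. So finiteness of $\|\cdot\|$ may be checked in the variable $x$ instead of $y=V(x)$.

### 4.3. Proof of Theorem 1(b)

Here Lemma 5 reads
$$d(x^\alpha)=r(x)-q(x),\qquad q(x)=E[A^\alpha;D>x].$$
Thus $\|d^+\|<\infty$, and Proposition 4 applies. The function $q$ is nonincreasing and
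$$\int_1^\infty q(x)\frac{dx}x=E[A^\alpha\log^+D].$$
So $(\star)$ is equivalent to $\|q\|<\infty$. If $(\star)$ holds and $X$ is unbounded above, Proposition 4(b) gives $J>0$.

Conversely, suppose $J>0$. Then $\bar F(t)\asymp t^{-\alpha}$, so $X$ is unbounded above. The upper tail bound and $\|r\|<\infty$ give $E[X^\alpha|r(X)|;X\ge1]<\infty$. Since also $E|m(Y)-Y|<\infty$, we obtain
$$E[X^\alpha q(X);X\ge1]<\infty .$$
The two-sided tail bound provides $L>1$ such that $P[L^j<X\le L^{j+1}]\ge cL^{-\alpha j}$ for all large $j$. Hence $\sum_jq(L^{j+1})<\infty$, which is $(\star)$.

So $J>0$ exactly when $(\star)$ holds and $X$ is unbounded above. Parts (a) and (c) of Proposition 4 finish the proof. ∎

### 4.4. Proof of Theorem 2(b)

On $\{A>0\}$ we have $V(Ax)/V(x)=A^{\bar\theta}$ for some $\bar\theta$ between $\theta(x)$ and $\theta(Ax)$. Hence
$$\big|V(Ax)/V(x)-A^{\theta(x)}\big|\le w(A)\,|\log A|\,|\theta(Ax)-\theta(x)| .$$
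Let $n=\lceil|\log A|\rceil$. Since $\theta$ is monotone, telescoping gives
$$\|\theta(A\,\cdot)-\theta(\cdot)\|\le\sum_{j\ge0}\big(\theta(e^{j-n})-\theta(e^{j+1+n})\big)\le(2n+1)(\gamma-\alpha).$$
We have $E[w(A)(1+\log^2A);A>0]<\infty$ because $\gamma<\beta$. Also $E[A^{\theta(x)};D\le x]=1$ for $x\ge s_0$. Together with Lemma 5, these facts give $\|d\|<\infty$.

Proposition 4 now gives $J>0$ and the assertions, because $\bar F(t)=P[Y>V(t)]$ for $t>0$. ∎

### 4.5. Proofs of Theorems 1(a) and 2(a)

Since $P[A>1]>0$, there are $a>1$ and $b\ge0$ with
$$p:=P[A\ge a^2,\ D\le b]>0 .$$
Call a step *good* if this event occurs. Choose $K_0\ge x_0\vee1$ such that $a^2x-b\ge ax$ for $x\ge K_0$. Then
$$Ax-D\ge ax\qquad\text{on a good step, for all }x\ge K_0. \tag{12}$$

We compare $X$ with a Letac recursion, in the spirit of [4]. Fix $K\ge K_0$ and let $\psi(x)=\max(Ax-D,K)$. Let $X^*$ be an independent variable with the law of $X$ given $X\ge K$. For $t\ge K$, (Low) gives
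$$P[X^*>t]=\frac{P[\Psi(X)>t]}{P[X\ge K]}\ge P[\psi(X^*)>t].$$
For $t<K$, both $P[X^*>t]$ and $P[\psi(X^*)>t]$ equal $1$. So $X^*$ stochastically dominates $\psi(X^*)$.

As $\psi$ is nondecreasing, $X^*$ also dominates $\psi_1\circ\dots\circ\psi_n(K)$ for every $n$. These variables increase to a limit $W$. Hence $W$ is finite, solves $W\overset d=\psi(W)$, and satisfies
$$\bar F(t)\ge P[X\ge K]\,P[W>t].$$
By (12), $P[W\ge a^nK]\ge p^n$, so $W$ is unbounded above. The map $\psi$ satisfies (App) with $R=K$. Applying part (b) of the respective theorem to $W$ proves part (a). ∎

## 5. Proof of Theorem 3

Keep $a,p,K_0$ from (12), and put $Q=1\vee B$ and $Q_n=1\vee B_n$. The random walk $S_n=\log\Pi_n$, which may be absorbed at $-\infty$, is transient. Hence
$$\Gamma:=\sum_{n\ge0}P[e^{-1}\le\Pi_n\le e]<\infty .$$
By the strong Markov property, the expected number of visits of $(\Pi_n)$ to any interval $[u,eu]$ with $u>0$ is at most $\Gamma$.

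### 5.1. The killed walk

For $y\ge1$ and $t>0$, define
$$\tau_y=\inf\{n:y\Pi_n<1\},\qquad h_t(y)=\sum_{n\ge0}P[\tau_y>n,\ y\Pi_n>t].$$
The function $h_t$ is nondecreasing.

Reversing the order of the increments gives
$$h_s(1)=\sum_{n\ge0}P[S_n\ge S_i\text{ for all }i\le n,\ S_n>\log s].$$
Splitting the walk at the last time it attains its overall maximum therefore gives $P[M>s]=\pi_0h_s(1)$, where $\pi_0=P[\Pi_n<1\text{ for all }n\ge1]$. Taking $s<1$ shows that $\pi_0>0$.

Next, split each path counted by $h_t(y)$ at the first time it attains its minimum. This gives
$$h_t(y)=\frac1{\pi_0}\int_{[0,\log y]}P[M>te^v/y]\,U(dv)<\infty, \tag{13}$$
where $U$ is the renewal measure of the strict descending ladder heights of $(S_n)$, taken with positive sign and including the atom at $0$.

Choose $\ell$ with $a^\ell\ge e$ and put $C_0=p^{-\ell}$. Requiring the first $\ell$ steps to be good gives, for all $y\ge1$ and $t>0$,
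$$h_t(ey)\le C_0h_t(y),\qquad P[M>t]\le C_0P[M>et],\qquad P[Z>t]\le C_0P[Z>et]. \tag{14}$$

The next estimate is uniform in $t$. It replaces the regularity assumptions on the tail of $M$.

**Lemma 6.** *For every nonincreasing $\phi\ge0$, every $y\ge1$ and every $t>0$,*
$$\sum_{k\ge0}E[\phi(y\Pi_k)h_t(y\Pi_k);\,\tau_y>k]\le C_0\Gamma\,h_t(y)\sum_{j\ge0}\phi(e^j).$$

**Proof.** Let $\sigma_j$ be the first time that $y\Pi_k\in[e^j,e^{j+1})$. Visits to this interval contribute at most
$$\phi(e^j)\,h_t(e^{j+1})\,\Gamma\,P[\sigma_j<\tau_y]$$
to the left side. The strong Markov property gives $h_t(y)\ge P[\sigma_j<\tau_y]\,h_t(e^j)$. Now use (14) and sum over $j$. ∎

### 5.2. The lower bound

Let $X_n^x=\Psi_n\circ\dots\circ\Psi_1(x)$. For a level $K\ge K_0$, to be chosen, put
$$G_t(x)=\sum_{n\ge0}P[X_0^x,\dots,X_n^x>K,\ X_n^x>t].$$

Let $y\ge1$ and $x\ge2Ky$. Suppose that $\tau_y>n$ and
$$\sum_{k=1}^n\frac{D_k}{Ky\Pi_k}<1. \tag{15}$$
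Then (Low) and induction give, for all $k\le n$,
$$X_k^x\ge\Pi_k\Big(x-\sum_{i\le k}D_i/\Pi_i\Big)>Ky\Pi_k\ge K .$$

To estimate the probability that (15) fails, write
$$\frac{D_k}{\Pi_k}=\frac{D_k}{1+A_k}\Big(\frac1{\Pi_k}+\frac1{\Pi_{k-1}}\Big).$$
Given the whole sequence $(A_i)$, the variable $D_k/(1+A_k)$ is stochastically dominated by $\eta$, by (Dom). For nonnegative numbers $z_i$ we have $\mathbf 1_{\{\sum z_i\ge1\}}\le\sum(1\wedge z_i)$. Hence, on $\{\tau_y>n\}$, the conditional probability that (15) fails is at most
$$2\sum_{k=0}^n\phi(y\Pi_k),\qquad\text{where }\phi(u)=E\Big[1\wedge\frac\eta{Ku}\Big].$$
Summing over $n$, and using the Markov property at time $k$ and Lemma 6, we get
$$
\begin{aligned}
G_t(x)&\ge h_t(y)-2\sum_{n\ge0}\sum_{k=0}^nE[\phi(y\Pi_k);\,\tau_y>n,\ y\Pi_n>t]\\
&=h_t(y)-2\sum_{k\ge0}E[\phi(y\Pi_k)h_t(y\Pi_k);\,\tau_y>k]\\
&\ge h_t(y)\Big(1-2C_0\Gamma\sum_{j\ge0}\phi(e^j)\Big).
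\end{aligned}
$$

Since $\sum_{j\ge0}(1\wedge ze^{-j})\le3+\log^+z$ and $E\log^+\eta<\infty$, dominated convergence gives $\sum_j\phi(e^j)\to0$ as $K\to\infty$. Fix $K$ so large that the last bracket is at least $1/2$ and $P[K_0\le X\le K]>0$.

From any $x>K$, a fixed number of good steps takes the chain to $[2Kx,\infty)$ without leaving $(K,\infty)$. Applying the bound just proved with $y=x$, we obtain
$$G_t(x)\ge c\,h_t(x)\qquad(x>K,\ t>0). \tag{16}$$

Now run the stationary chain $(X_n)$ with $X_0=X$. Decompose the event $\{X_N>t\}$ according to the last visit to $(-\infty,K]$, and let $N\to\infty$. This gives
$$\bar F(t)\ge E[G_t(\Psi(X));\,X\le K<\Psi(X)]. \tag{17}$$

The event $\{X\le K<\Psi(X)\}$ has positive probability, because good steps carry the stationary chain from $[K_0,K]$ to $(K,\infty)$. So (16) and (17) give $\bar F(t)\ge c\,h_t(K)$.

On $\{K_0\le X\le K\}$ we have $\Psi(X)\ge B$. So the same two inequalities give $\bar F(t)\ge c\,E[h_t(B);B>K]$. Combining the two bounds,
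$$\bar F(t)\ge c\,Eh_t(Q). \tag{18}$$

Finally, on $\{Z>t\}$ let $n\ge0$ be the first index with $\Pi_nQ_{n+1}>t$. For $k<n$ we have $\Pi_k\le\Pi_kQ_{k+1}\le t$, and hence $Q_{n+1}A_n\cdots A_{k+1}\ge1$. The variable $Q_{n+1}$ is independent of $A_1,\dots,A_n$. Reversing the order of $A_1,\dots,A_n$ and summing over $n$ gives
$$P[Z>t]\le Eh_t(Q). \tag{19}$$
Since $Z\ge M$, (18) and (19) prove (a).

### 5.3. The upper bound

Let $\Sigma=\sum_{n\ge1}\Pi_{n-1}Q_n$. Iterate $\Psi(x)^+\le Ax^++CQ$ and use $\Pi_n\to0$. This gives $\bar F(t)\le P[C\Sigma>t/2]$.

As in [8], we group the terms of $\Sigma$ by size. For $j\ge0$, let $N_j$ be the number of terms in $(te^{-j-1},te^{-j}]$. After any stopping time of $(A_n,Q_n)$, the conditional expected number of later terms in this interval is at most $\Gamma$. This is because each $Q_n$ has the law of $Q$ and is independent of the preceding factors.

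Fix an integer $\nu\ge2\Gamma$. Markov's inequality, the strong Markov property and (14) give, for all integers $k\ge0$,
$$P[N_j>k\nu]\le2^{-k}P[N_j\ge1]\le2^{-k}C_0^{\,j+1}P[Z>t].$$
Take $k=k_0(j+1)$, where $k_0$ is an integer with $2^{k_0}\ge2C_0$, and sum over $j$. Outside an event of probability at most $2P[Z>t]$, we have both $Z\le t$ and $N_j\le k_0\nu(j+1)$ for all $j$. In that case
$$\Sigma\le t\sum_{j\ge0}k_0\nu(j+1)e^{-j}=C't .$$
So $P[\Sigma>C't]\le2P[Z>t]$, and (14) gives $\bar F(t)\le CP[Z>t]$. Together with (18) and (19),
$$\bar F(t)\asymp P[Z>t]\asymp Eh_t(Q). \tag{20}$$

Suppose finally that $-\infty<E\log A<0$. Then the descending ladder heights have finite mean. By the renewal theorem there is $L>0$ such that $c\le U[v,v+L)\le C$ for all $v\ge0$. By (14), the integrand in (13) changes by at most a constant factor on any interval of length $L$.

Split $[0,\log y]$ into such intervals, using the atom of $U$ at $0$ when $\log y<L$. Uniformly in $y\ge1$ and $t>0$, we obtain
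$$h_t(y)\asymp\sum_{0\le i\le(\log y)/L}P[M>te^{iL}/y]\asymp P[M>t]+\int_1^yP[M>t/s]\,\frac{ds}s .$$
Put $y=Q$ and take expectations. With (20), this proves (3). ∎
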